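# How a Hilbert norm bound forces the polynomial approximation barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

Donhauser, Wu and Yang proved that regression with a rotationally invariant kernel can only learn low-degree polynomials when the effective dimension grows like $n^\beta$. We give a short proof by duality. Every function of Hilbert norm $O(\sqrt n)$ is close to a polynomial where the data concentrate, and the averaged estimator is such a function. The argument treats all kernels and distributions in their theorem together. It also lowers the degree for the covariance model from $2\lfloor 2/\beta\rfloor$ to $\lfloor 2/\beta\rfloor$.

## 1 Introduction

In fixed dimension, kernel ridge regression is consistent for a large class of targets. This fails when the dimension is a power of the sample size. Ghorbani et al. [2] showed that for uniform data on the sphere, only a low-degree polynomial part of the target is learned. Donhauser, Wu and Yang [1, Theorem 1] extended this *polynomial approximation barrier* to arbitrary covariance matrices and a broad family of rotationally invariant kernels.

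Their proof constructs a polynomial from the closed form of the estimator. It controls that polynomial separately on a sample-dependent set of test points and on its complement. It also bounds the smallest eigenvalue of the kernel matrix twice, because kernels such as the Laplace kernel need an argument of their own. This leads to the question:

> *Can the barrier be read off from the Hilbert norm of the estimator alone?*

We show that it can, by proving three facts.

- The distance from a function in the Hilbert space to the low-degree polynomials is controlled by its norm. No training data enter this statement.
- The averaged estimator has squared norm $O(n)$, by diagonal dominance.
- The $\alpha$-exponential kernels satisfy the general assumptions, a point left open in [1]. They therefore need no separate treatment.

Section 2 gives the setting and earlier work. Section 3 states the theorem and compares the proofs. Appendices A and B contain the complete proof, which uses no result from [1].

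## 2 Problem setting

### 2.1 Kernel ridge regression

Let $k$ be a measurable positive semi-definite kernel on $\mathbb R^d$ with reproducing kernel Hilbert space $\mathcal H$. As in [1], it is applied to rescaled inputs $Z=X/\sqrt\tau$. Rescaling preserves the space $\mathcal P_m$ of polynomials of degree at most $m$, so we work with $Z$ throughout. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the norm of $L_2(\mathbb P_Z)$.

Given i.i.d. pairs $(z_i,y_i)_{i\le n}$ with ground truth $f^\star(z)=\mathbb E[y\mid Z=z]$, the ridge estimator is
$$\hat f_\lambda=\arg\min_{f\in\mathcal H}\ \sum_{i=1}^n (y_i-f(z_i))^2+\lambda\|f\|_{\mathcal H}^2,$$
and $\hat f_0$ is the minimum norm interpolant. Let $\bar f_\lambda$ be the expectation of $\hat f_\lambda$ given the inputs. The bias is
$$\mathbf B(\hat f_\lambda)=\|\bar f_\lambda-f^\star\|^2 .$$
If the matrix $K=(k(z_i,z_j))_{i,j}$ is invertible, the representer theorem gives, for every $\lambda\ge0$,
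$$\bar f_\lambda=\sum_i w_i\,k(z_i,\cdot),\qquad w=(K+\lambda I)^{-1}F,\qquad F=(f^\star(z_i))_{i\le n}.\tag{1}$$

### 2.2 Prior work on the barrier

We know of no proof other than that of [1] in the same generality. Smaller degrees are known in narrower settings. Ghorbani et al. [2] obtain $\lfloor1/\beta\rfloor$ for uniform data on the sphere. Kaushik, Romberg and Muthukumar [3] obtain $\lfloor 4/(3\beta)\rfloor$ for inner product kernels, anisotropic Gaussian data and targets depending on a few projections.

Several of our ingredients come from earlier work. Taylor expansion of kernel matrices is due to El Karoui [4]. Splitting $K$ into a positive semi-definite part and a nearly diagonal tail is done in [1] and by Wang and Zhu [5], and our Proposition 2 is a shortened form of that argument. In a denoising model, R. Wang [6] combines this splitting with Cauchy–Schwarz to bound the correlation of a kernel estimator with a target orthogonal to low-degree polynomials.

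Our duality step uses the standard formula for the norm of a kernel mean embedding [7], which Yan and Zhang [8] combine with Taylor expansion in two-sample testing. Cohen-Steiner and De Vitis [9] approximate radial kernel matrices by row-constant plus column-constant matrices, a degree-zero analogue of our cancellation (5). The representation of radial kernels as Gaussian mixtures goes back to Schoenberg [10].

### 2.3 Our problem setting

Fix $\beta>0$ and put $m=\lfloor2/\beta\rfloor$. For two points $z,z'$ we always write
$$u=|z|^2,\qquad v=|z'|^2,\qquad t=z^\top z'.$$

**Kernels.** We assume $k(z,z')=g(u,v,t)$, where $g$ does not depend on $d$ and satisfies the following conditions.

- **(A.1)** For some $\delta\in(0,1)$ and all $z,z'$ in the shell $S=\{z:\ ||z|^2-1|\le\delta\}$, we have $k(z,z')=\sum_{j\ge0}g_j(u,v)\,t^j$. Each $g_j$ is a positive semi-definite kernel.
- **(A.2)** The function $u\mapsto g(u,u,u)$ is continuous near $1$.
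- **(A.3)** For $j\le m$, the function $g_j$ is $C^{m+1-j}$ near $(1,1)$. Moreover, $g_{j'}(1,1)>0$ for some $j'>m$.

The $\alpha$-exponential kernel is $\exp(-|z-z'|^\alpha)$, with $0<\alpha\le2$.

**Data distribution and scaling.** Let $\Sigma\succeq0$ have operator norm $1$, and take $\tau=d_{\rm eff}=\operatorname{tr}\Sigma$.

- **(B.1)** Let $Y=\Sigma^{1/2}W/\sqrt\tau$, where $W$ has i.i.d. entries from a fixed sub-Gaussian law with mean $0$ and variance $1$. Either $Z=Y$ (*covariance model*) or $Z=Y/|Y|$ (*spherical model*). In the second case, $Z$ is any fixed unit vector when $Y=0$.
- **(B.2)** The ratio $\tau/n^\beta$ tends to a positive constant.

These conditions include those of [1], where (A.2) asks for Lipschitz continuity and the entries of $W$ are Gaussian or bounded.

In the spherical model it suffices that the restriction of $k$ to the unit sphere satisfy the assumptions. That restriction is then $\sum_j a_jt^j$ with $a_j\ge0$ and $a_{j'}>0$. We replace $k$ by $k(z/|z|,z'/|z'|)$, set to zero if either argument is zero. This leaves the estimator on the sphere unchanged, and (A.1)–(A.3) hold with $g_j=a_j(uv)^{-j/2}$.

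Constants $C,c>0$ may change between occurrences but do not depend on $n$, $d$ or $\lambda$. As in [1], "bounded" means bounded uniformly in $n$.

## 3 Main results

### 3.1 Inconsistency of kernel regression

Put $\eta_n=\big(n\,\tau^{-(m+1)/2}\big)^{1/2}$. Since $m+1>2/\beta$, this tends to zero polynomially fast.

**Theorem 1 (Polynomial approximation barrier).** *Let $k$ satisfy (A.1)–(A.3) or be an $\alpha$-exponential kernel. Assume (B.1)–(B.2), and let $f^\star$ be bounded. For large $n$, with probability at least $1-e^{-n^c}$, the following hold simultaneously for all $\lambda\ge0$.*

1. *The bias satisfies*
$$\mathbf B(\hat f_\lambda)^{1/2}\ \ge\ \inf_{p\in\mathcal P_m}\|f^\star-p\|-C\eta_n .$$
2. *If $k$ is bounded on the support of $\mathbb P_Z$, there is $p\in\mathcal P_m$ with*
$$\|\bar f_\lambda-p\|\le C\eta_n .$$

*In particular, almost surely both statements hold for all sufficiently large $n$.*

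This contains Theorem 1 of [1], which has degree $m$ in the spherical model and $2m$ in the covariance model. Since $f^\star$ is bounded, part 1 also gives
$$\mathbf B(\hat f_\lambda)\ge\inf_{p\in\mathcal P_m}\|f^\star-p\|^2-C\eta_n .$$
The statement in [1] omits the square on the right. This is a misprint: the proof there ends with the squared bound, and without the square the two sides scale differently in $f^\star$.

**Proof sketch.** Suppose for simplicity that $k$ is bounded. Let $h$ be the component of $f\in\mathcal H$ that is orthogonal to $\mathcal P_m$ in $L_2$, and let $Z'$ be an independent copy of $Z$. Cauchy–Schwarz in $\mathcal H$ gives
$$\|h\|^4\le\|f\|_{\mathcal H}^2\ \mathbb E[h(Z)h(Z')k(Z,Z')].$$
Expand $k$ to order $m$ in $(u-1,v-1,t)$. Every term has degree at most $m$ in *at least one* of its two arguments, so it contributes nothing to the expectation. The remainder has size $\tau^{-(m+1)/2}$, and hence $\|h\|^2\le C\tau^{-(m+1)/2}\|f\|_{\mathcal H}^2$. Finally, the tail of the series in (A.1) forces $K\succeq cI$, so that $\|\bar f_\lambda\|_{\mathcal H}^2\le Cn$.

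### 3.2 Discussion of theoretical results

The table shows what is removed from the original argument.

| Step | Proof in [1] | This proof |
|---|---|---|
| Polynomial | Built from $(K+\lambda I)^{-1}$ and $n$ Taylor expansions | An orthogonal projection |
| Test point | Sample-dependent good set, with tail integrals on its complement | One global inequality, independent of the sample |
| Smallest eigenvalue | Operator norm approximation of $K$, with an induction for the diagonal | Diagonal dominance of the tail |
| $\alpha$-exponential kernels | Second eigenvalue proof through conditionally negative definite matrices | A special case of (A.1)–(A.3) |
| Joining the kernel classes | An auxiliary assumption, an intermediate theorem and two lemmas | Not needed |

The better degree comes from treating the two arguments symmetrically. An expansion in the test point alone has to keep $(|z|^2-1)^m$, which has degree $2m$. In the double expectation this term vanishes, because it is constant in $z'$.

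## 4 Conclusion and future work

The barrier is a property of the ball of radius $O(\sqrt n)$ in $\mathcal H$. Least squares is used only to place the estimator in that ball, so the same conclusion holds for any method with such a norm bound. We do not claim that the degree $\lfloor2/\beta\rfloor$ is optimal. Inequality (6) below bounds an operator norm by a Hilbert–Schmidt norm, and is the natural place to seek an improvement.

## A Proof of Theorem 1

We use three lemmas, proved in Appendix B. Let $Z'$ be an independent copy of $Z$, and define
$$\rho(z,z')=|u-1|+|v-1|+|t| .$$

**Lemma 1.** *For all $x\ge0$, we have $\mathbb P(\sqrt\tau\,\rho(Z,Z')>x)\le Ce^{-cx}$. Consequently, $\mathbb E\,\rho(Z,Z')^q\le C_q\,\tau^{-q/2}$ for every $q\ge1$.*

**Lemma 2.** *Every $\alpha$-exponential kernel satisfies (A.1)–(A.3).*

We may therefore assume (A.1)–(A.3) from now on. On $S\times S$, define the tail
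$$r(z,z')=\sum_{j>m}g_j(u,v)\,t^j .$$

**Lemma 3.** *If $\delta$ is small enough, there is a constant $c_0>0$ such that, for all $z,z'\in S$,*
$$r(z,z)\ge c_0\qquad\text{and}\qquad|r(z,z')|\le C|t|^{m+1}.$$

Fix such a $\delta$, small enough that the regularity in (A.2) and (A.3) holds on a neighborhood of $[1-\delta,1+\delta]$ in each variable. Then $k$ is bounded on $S\times S$, because $k(z,z')^2\le k(z,z)k(z',z')$.

**Proposition 1.** *Let $\chi=\mathbf 1_S$. For every $f\in\mathcal H$,*
$$\min_{p\in\mathcal P_m}\|\chi f-p\|^2\le C\tau^{-(m+1)/2}\,\|f\|_{\mathcal H}^2 .\tag{2}$$
*If $k$ is bounded on the support of $\mathbb P_Z$, the same holds with $\chi=1$.*

**Proposition 2.** *For large $n$, with probability at least $1-e^{-n^c}$, the matrix $K$ is invertible and $\|\bar f_\lambda\|_{\mathcal H}^2\le Cn$ for all $\lambda\ge0$.*

**Proof of Theorem 1.** On the event of Proposition 2, Proposition 1 provides $p\in\mathcal P_m$ with $\|\chi\bar f_\lambda-p\|\le C\eta_n$. With $\chi=1$, this is part 2. With $\chi=\mathbf 1_S$, it gives
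$$
\begin{aligned}
\|f^\star-p\|&\le\|\chi(f^\star-\bar f_\lambda)\|+\|\chi\bar f_\lambda-p\|+\|(1-\chi)f^\star\|\\
&\le\mathbf B(\hat f_\lambda)^{1/2}+C\eta_n+\|f^\star\|_\infty\,\mathbb P(Z\notin S)^{1/2}.
\end{aligned}
$$
By Lemma 1, $\mathbb P(Z\notin S)\le\mathbb P(\rho(Z,Z')>\delta)\le C\tau^{-(m+1)/2}\le C\eta_n^2$. This proves part 1. The almost sure statement follows from the Borel–Cantelli lemma. ∎

### A.1 Proof of Proposition 1

For either choice of $\chi$, the kernel $k_\chi(z,z')=\chi(z)\chi(z')k(z,z')$ is bounded on the support of $\mathbb P_Z$.

**Step 1: Duality.** Let $p$ be the $L_2$ projection of $\chi f$ onto $\mathcal P_m$, and put $h=\chi f-p$. The functional $\ell(\varphi)=\mathbb E[h(Z)\chi(Z)\varphi(Z)]$ is bounded on $\mathcal H$, since $|\chi(z)\varphi(z)|\le k_\chi(z,z)^{1/2}\|\varphi\|_{\mathcal H}$. By the reproducing property, its Riesz representer is $\mu(z')=\ell(k(\cdot,z'))$. Since $\ell(f)=\|h\|^2$ and $\|\mu\|_{\mathcal H}^2=\ell(\mu)$,
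$$\|h\|^4\le\|f\|_{\mathcal H}^2\,\|\mu\|_{\mathcal H}^2=\|f\|_{\mathcal H}^2\ \mathbb E[h(Z)h(Z')k_\chi(Z,Z')].\tag{3}$$

**Step 2: Taylor expansion.** In $\sum_{j\le m}g_j(u,v)t^j$, replace each $g_j$ by its Taylor polynomial of order $m-j$ at $(1,1)$. The result has the form
$$T(z,z')=\sum_{j+a+b\le m}c_{jab}\ t^j(u-1)^a(v-1)^b ,$$
with coefficients independent of $n$. We claim that, for all $z,z'$ in the support of $\mathbb P_Z$,
$$|k_\chi-T|\le C\rho^{m+1}.\tag{4}$$
On $S\times S$, Taylor's theorem and Lemma 3 give
$$|k-T|\le C\sum_{j\le m}|t|^j\rho^{m+1-j}+|r|\le C\rho^{m+1}.$$
Elsewhere $\rho>\delta$, and so $|k_\chi|+|T|\le C(1+\rho^m)\le C\rho^{m+1}$. This proves (4).

**Step 3: Cancellation.** The term $t^j(u-1)^a(v-1)^b$ is a polynomial of degree $j+2a$ in $z$ and $j+2b$ in $z'$. These degrees sum to at most $2m$, so one of them is at most $m$. Integrate first in that variable, which is allowed because $h\in L_2$ and $Z$ has all moments. Since $h\perp\mathcal P_m$, the integral vanishes. Hence
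$$\mathbb E[h(Z)h(Z')T(Z,Z')]=0.\tag{5}$$
By (5), Cauchy–Schwarz, (4) and Lemma 1,
$$\mathbb E[h(Z)h(Z')k_\chi(Z,Z')]\le\|h\|^2\,\big(\mathbb E\,(k_\chi-T)^2(Z,Z')\big)^{1/2}\le C\tau^{-(m+1)/2}\|h\|^2 .\tag{6}$$
Substituting this into (3) proves (2). ∎

### A.2 Proof of Proposition 2

Choose $\theta$ with $1/(m+1)<\theta<\beta/2$. By Lemma 1 and a union bound, the event
$$\rho(z_i,z_j)\le n^{-\theta}\quad\text{for all }i\ne j$$
fails with probability at most $Cn^2\exp(-cn^{\beta/2-\theta})$. After decreasing $c$, this is at most $e^{-n^c}$ for large $n$.

On this event, for large $n$, every $z_i$ lies in $S$. Let $R=(r(z_i,z_j))_{i,j}$. The kernel $k-r=\sum_{j\le m}g_j(u,v)t^j$ is positive semi-definite by the Schur product theorem, so $K\succeq R$. By Lemma 3,
$$R_{ii}\ge c_0,\qquad \sum_{j\ne i}|R_{ij}|\le Cn^{1-\theta(m+1)}\to0 .$$
Gershgorin's theorem gives $K\succeq R\succeq(c_0/2)I$ for large $n$. By (1),
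$$\|\bar f_\lambda\|_{\mathcal H}^2=w^\top Kw\le F^\top(K+\lambda I)^{-1}F\le\frac{2n}{c_0}\|f^\star\|_\infty^2 .\qquad∎$$

## B Technical lemmas

### B.1 Proof of Lemma 1

We use the following weak form of the Hanson–Wright inequality [11, Theorem 1.1]. If $\xi$ has independent centered entries with sub-Gaussian norms at most $\kappa$, then for every square matrix $A$ and all $x\ge0$,
$$\mathbb P\big(|\xi^\top A\xi-\mathbb E\,\xi^\top A\xi|>x\|A\|_F\big)\le Ce^{-cx},$$
where $C$ and $c$ depend only on $\kappa$.

Each of $|Y|^2-1$, $|Y'|^2-1$ and $Y^\top Y'$ is a centered quadratic form in $\xi=(W,W')$. Its matrix has Frobenius norm at most $\|\Sigma\|_F/\tau\le\tau^{-1/2}$, because $\|\Sigma\|_F^2\le\|\Sigma\|_{\rm op}\operatorname{tr}\Sigma=\tau$. This proves the tail bound in the covariance model.

In the spherical model, $\rho(Z,Z')=|Z^\top Z'|\le2\rho(Y,Y')$. Indeed, this is trivial if $\rho(Y,Y')\ge1/2$, and otherwise $|Y||Y'|\ge1/2$. In both models, integrating the tail bound gives the moment bound. ∎

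### B.2 Proof of Lemma 2

There is a random variable $\zeta>0$ with $\mathbb E\,e^{-\zeta x}=e^{-x^{\alpha/2}}$ for all $x\ge0$. For $\alpha<2$ it has the positive stable law [12, Section XIII.6], and for $\alpha=2$ it equals $1$. Since $|z-z'|^2=u+v-2t$,
$$e^{-|z-z'|^\alpha}=\mathbb E\big[e^{-\zeta(u+v)}e^{2\zeta t}\big]=\sum_{j\ge0}g_j(u,v)\,t^j,\qquad g_j(u,v)=\mathbb E\Big[\frac{(2\zeta)^j}{j!}\,e^{-\zeta u}e^{-\zeta v}\Big].$$
The sum and the expectation may be exchanged because $2|t|\le u+v$.

Each $g_j$ is strictly positive, and it is positive semi-definite as a mixture of rank-one kernels. It is smooth for $u,v>0$, because every power of $\zeta$ times $e^{-\zeta(u+v)}$ is bounded in $\zeta$, locally uniformly in $(u,v)$. Finally, $g(u,u,u)=1$. ∎

### B.3 Proof of Lemma 3

Put $b_j(u)=g_j(u,u)u^j\ge0$. By (A.2) and (A.3),
$$r(z,z)=\sum_{j>m}b_j(u)=g(u,u,u)-\sum_{j\le m}b_j(u)$$
is a continuous function of $u$ near $1$, and its value at $1$ is at least $g_{j'}(1,1)>0$. So $c_0\le r(z,z)\le C$ on $S$ when $\delta$ is small.

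Let $\omega=|t|/\sqrt{uv}\le1$. Since $g_j$ is positive semi-definite, $|g_j(u,v)t^j|\le\omega^j\sqrt{b_j(u)b_j(v)}$. Summing over $j>m$ and applying Cauchy–Schwarz gives
$$|r(z,z')|\le\omega^{m+1}\sqrt{r(z,z)\,r(z',z')}\le C|t|^{m+1},$$
where the last step uses $u,v\ge1-\delta$. ∎
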